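# A short proof of Sun's energy estimate, with exponent 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that the energy of a min-max Seiberg–Witten Floer generator of degree $-k$ recovers the volume of a contact three-manifold with error $O(k^{-1/126})$. We give a simpler proof, which yields $O(k^{-1/4})$. We replace the spinor by a unit spinor, and this turns the Hessian into an explicit invertible operator plus a potential controlled by the energy. The resulting degree estimate is linear in the energy, so one integration finishes the proof. As a corollary, the ECH Weyl law holds with error $O(k^{1/4})$ on every closed connected contact three-manifold.

## 1. Introduction

Let $(Y,\lambda)$ be a closed connected contact three-manifold, with a metric such that $|\lambda|=1$ and $*d\lambda=2\lambda$. Put $V=\operatorname{Vol}(Y)=\frac12\int\lambda\wedge d\lambda$. Fix a spin$^c$ structure with torsion first Chern class.

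Taubes's version of the Seiberg–Witten equations depends on a number $r\ge1$ and a 1-form $\mu$. A nonzero class $\sigma\in\widehat{HM}_{-k}(Y;\mathbb Z/2)$ gives, for each $r$, a min-max solution $\hat c(r)$ with energy $\hat E(r)$. The definitions are recalled in §2. Following Sun, set
$$r_k=\inf\{s\ge1:\ \hat c(r)\text{ is irreducible for all }r>s\}.$$

**Theorem 1.** *Fix a bound on $\|\mu\|_{C^1}$. There are constants $C,k_0$ such that, for generic $\mu$, all $k\ge k_0$, all nonzero $\sigma$ of degree $-k$ and every choice of $\hat c$, we have $2\le r_k<\infty$ and*
$$\left|\frac{\hat E(r)^2}{8\pi^2k}-V\right|\le Ck^{-1/4}\qquad\text{for every }r>r_k .$$
*The same holds for Floer cohomology classes.*

**Corollary 2.** *Let $\xi=\ker\lambda$, suppose $c_1(\xi)+2\,\mathrm{PD}(\Gamma)$ is torsion, and fix an absolute grading on $ECH(Y,\xi,\Gamma)$. The spectral invariants of nonzero classes $\sigma$ of grading $k\to\infty$ satisfy*
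$$c_\sigma(Y,\lambda)=\Big(k\int_Y\lambda\wedge d\lambda\Big)^{1/2}+O(k^{1/4}).$$

### Previous results

Cristofaro-Gardiner, Hutchings and Ramos [CHR] proved Corollary 2 with error $o(k^{1/2})$. Sun [Su] proved Theorem 1 with $k^{-1/126}$ in place of $k^{-1/4}$. Cristofaro-Gardiner and Savale [CS] proved Corollary 2 with error $O(k^{2/5})$, which is the best general bound I know of.

For ECH capacities of smooth domains in $\mathbb R^4$, ball packings give error $O(k^{1/4})$ (Hutchings [H]) and even $O(1)$ (Edtmair [Ed]). These results do not cover general contact manifolds, and they do not estimate $\hat E(r)$.

The proofs in [CHR, Su, CS] all rest on two estimates for the Chern–Simons functional of an irreducible solution of degree $-k$:
$$|4\pi^2k-cs|\le Cr^{p},\qquad |cs|\le Cr^{2/3}E^{4/3}.$$
The first is proved by heat kernel analysis, with $p=31/16$ in Taubes [T] and $p=3/2$ in [CS]. The second, also from [T], uses refined pointwise bounds on the two components of the spinor. The two estimates are useful in different ranges of $r$ and must be patched together. Sun does this with two differential equations and an iteration on exponents.

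### What is new

We use neither estimate. We prove instead the single inequality
$$|4\pi^2k-cs|\le Cr^{1/2}(E+C). \tag{1}$$
Its proof needs no heat kernels, eta invariants, splitting of the spinor or higher derivative bounds. Because (1) is linear in $E$, it gives one differential inequality valid for all $r>r_k$, so the patching and iteration also disappear.

The inputs to Theorem 1 are the foundations of Floer homology listed in §2, standard elliptic estimates, Weyl's eigenvalue inequality, and the index theorem on $S^1\times Y$. No lemma of [Su] or [CS] is used.

Several ideas are borrowed. Differentiating the min-max action is due to Taubes [T]. Extending that action across reducible solutions by continuation maps, and starting the integration at $r_k$, are due to Sun [Su]. The link between unit spinors and gradings comes from [KM, §28]. Lemma 5 uses Donaldson's colouring argument [D], and Lemma 7 is a Birman–Schwinger bound.

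## 2. Definitions and standard facts

Constants $C$, and those implicit in $O(\cdot)$, depend only on the fixed geometric data and the bound on $\|\mu\|_{C^1}$. Inner products, dimensions and spectral flows are taken over $\mathbb R$.

### The equations

Let $S$ be the spinor bundle. As in [KM, T], Clifford multiplication satisfies $e_1e_2=-e_3$ in an oriented orthonormal frame. Fix a spin$^c$ connection $\nabla_0$ with flat determinant. For a real 1-form $a$, let $\nabla_a=\nabla_0-ia$, with Dirac operator $D_a$.

Define the 1-form $q=q(\psi)$ by $\langle q,b\rangle=\langle -i\,b\cdot\psi,\psi\rangle$. Then $|q|=|\psi|^2$. With $\kappa$ the scalar curvature, the Weitzenböck formula gives
$$\langle D_a^2\psi,\psi\rangle=\langle\nabla_a^*\nabla_a\psi,\psi\rangle+\tfrac\kappa4|\psi|^2-\langle *da,q\rangle. \tag{2}$$
Set
$$E=\int\lambda\wedge da,\qquad cs=\int a\wedge da,\qquad e_\mu=\int\mu\wedge da,$$
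$$\mathfrak a_r(a,\psi)=\tfrac12(cs-rE)+e_\mu+r\int\langle D_a\psi,\psi\rangle .$$
The critical points of $\mathfrak a_r$ are the solutions of
$$*da=r(\lambda-q)-*d\mu,\qquad D_a\psi=0. \tag{3}$$
A solution is *reducible* if $\psi=0$.

Sun's imaginary 1-form is our $-ia$. His energy differs from ours by an additive constant, which does not affect Theorem 1. Using a non-flat base connection amounts to adding a fixed form to $\mu$.

### The Hessian

Throughout, $m=\sqrt{2r}$. Gradients and Hessians are taken in the variables $(a,\Psi)$, where $\Psi=m\psi$. On $\Lambda=\mathbb R\oplus T^*Y$ define
$$Q(f,b)=(-d^*b,\ *db-df),\qquad T_\psi(f,b)=-i(f\psi+b\cdot\psi)\in S .$$
Then $Q^2$ is the Hodge Laplacian $\Delta$. The extended Hessian at $c=(a,\psi)$, that is, the Hessian together with its gauge-fixing terms, is
$$\mathcal L_c=\begin{pmatrix}Q&mT_\psi^*\\ mT_\psi&D_a\end{pmatrix}\quad\text{on }\Lambda\oplus S .$$

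Suppose $A$ and $B$ are self-adjoint elliptic operators that differ by lower-order terms. We write $\operatorname{sf}(A,B)$ for the net number of eigenvalues passing from $<0$ to $\ge0$ along the segment from $A$ to $B$. It is additive: $\operatorname{sf}(A,B)+\operatorname{sf}(B,B')=\operatorname{sf}(A,B')$.

The only genericity we need is that, for almost every $r$, every irreducible solution is *nondegenerate*, meaning $\ker\mathcal L_c=0$. This holds for a residual set of $\mu$. Indeed, varying $\mu$ cuts out the irreducible solutions transversely [T, §§3, 7]. So for a residual set of $\mu$ the pairs $(r,c)$ form a 1-manifold, and Sard's theorem applies to its projection to $r$.

### Floer homology

Let $\mathcal P$ be the Banach space of tame perturbations of [KM, §11.6], viewed as gauge-invariant functions with $g(0,0)=0$. For generic $g\in\mathcal P$, the function $\mathfrak a_r+g$ defines a complex computing $\widehat{HM}$. The complex has finitely many generators in each degree, each lying over a critical point. We use three standard facts.

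**(F1) Grading** ([KM, §14.4]; see also [CHR, §2.2]). Fix a self-adjoint reference operator $\mathcal L_*$ with the same symbol as $\mathcal L_c$. Suppose a generator of degree $-k$ lies over a critical point with extended Hessian $\mathcal L$. Then
$$k\ge\operatorname{sf}(\mathcal L_*,\mathcal L)-C.$$
If the critical point is irreducible, then $|k-\operatorname{sf}(\mathcal L_*,\mathcal L)|\le C$.

**(F2) Tameness and compactness** ([KM, §§10.7, 11.6]; see also [T, Prop. 2.5]). We have $\|\nabla g\|_2\le C\|g\|_{\mathcal P}(1+\|\Psi\|_2)$. If $g_n\to0$, any sequence of critical points of $\mathfrak a_r+g_n$ has a subsequence converging, modulo gauge, to a solution of (3). The extended Hessians then converge in norm as operators $L^2_1\to L^2$.

**(F3) Continuation** ([KM, §§23–25]). The canonical isomorphism between the homologies for $(r,g)$ and $(r',g')$ is induced by a chain map. Each nonzero coefficient of this map gives a possibly broken solution of $\dot c=-\nabla F_t(c)$ joining the two critical points. Here $F_t=\mathfrak a_{r(t)}+g_t$ is a generic interpolation, independent of $t$ for $t\le0$ and for $t\geq 1$.

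For $\sigma\ne0$ of degree $-k$, put
$$\hat{\mathfrak a}(r,g)=\min_{[z]=\sigma}\ \max_{c\in z}\ (\mathfrak a_r+g)(c).$$
For a cohomology class, use max-min over cocycles instead.

As in [Su], a *min-max generator* $\hat c(r)$ is any limit of generators of degree $-k$ realizing $\hat{\mathfrak a}(r,g_n)$, for generic $g_n\to0$. We assume nothing about how this choice depends on $r$. Write $\hat{\mathfrak a}(r)=\mathfrak a_r(\hat c(r))$ and $\hat E(r)=E(\hat c(r))$.

## 3. The degree estimate

Here is the precise form of (1).

**Proposition 3.** *There is a constant $C_0$ such that, for $r\ge1$, every solution $c$ of (3), reducible or not, satisfies $\mathcal E:=E+C_0\ge1$ and*
$$\big|4\pi^2\operatorname{sf}(\mathcal L_*,\mathcal L_c)-cs\big|+\dim\ker\mathcal L_c+|e_\mu|\le Cr^{1/2}\mathcal E .$$

All errors will be controlled by the function
$$h=|\nabla_a\psi|+m|\lambda-q| .$$

### 3.1 The energy controls $h$

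**Lemma 4.** *For a suitable $C_0$, every solution satisfies*
$$|\psi|\le C,\qquad h\le Cm,\qquad |da|\le C(1+mh),\qquad \int h^2\le C\mathcal E,\qquad 1\le\mathcal E\le rV+C .$$

*Proof.* By (2),
$$\tfrac12\Delta|\psi|^2+|\nabla_a\psi|^2=\langle *da,q\rangle-\tfrac\kappa4|\psi|^2. \tag{4}$$
By (3), the right side is at most $(r+C)|\psi|^2-r|\psi|^4$. The maximum principle gives $|\psi|\le C$. Equation (3) also gives $|da|\le C(1+mh)$ and $|da|\le Cm^2$.

Rescale a small ball of radius comparable to $1/m$ to unit size. The curvature is then bounded, so in Coulomb gauge the connection form is bounded in $W^{1,4}\subset C^{0,1/4}$. The interior Schauder estimate for $D_a\psi=0$ bounds the gradient of $\psi$ at the centre. Scaling back gives $|\nabla_a\psi|\le Cm$, and hence $h\le Cm$.

Write $E=\int\langle *da,q\rangle+\int\langle *da,\lambda-q\rangle$. Apply (4) to the first term and (3) to the second:
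$$E=\int\big(|\nabla_a\psi|^2+r|\lambda-q|^2\big)+O(1). \tag{5}$$
For large $C_0$ this gives $\mathcal E\ge1$ and $\int h^2\le C\mathcal E$. Finally, by (3) and (5),
$$E=r\int\langle\lambda-q,\lambda\rangle+O(1)\le\frac r2\int|\lambda-q|^2+\frac{rV}2+C\le\frac E2+\frac{rV}2+C. \qquad\square$$

### 3.2 Replacing $\psi$ by a unit spinor

Since $S$ has real rank four and $Y$ has dimension three, the zeros of $\psi$ can be removed. We need a quantitative version of this.

**Lemma 5.** *For every solution there is a smooth section $\phi$ of $S$ with $|\phi|=1$ and*
$$|\nabla_a\phi|+m|\psi-\phi|\le Ch\quad\text{pointwise.}$$

*Proof.* It suffices to find a unit spinor with $|\nabla_a\phi|\le Cm$ that equals $\psi/|\psi|$ near $\{|\psi|\ge\frac12\}$. Indeed, on that set $|\nabla_a\phi|\le2|\nabla_a\psi|$ and $|\psi-\phi|\le\big|1-|\psi|^2\big|\le|\lambda-q|$. Off that set, $h\ge\frac34m$.

Let $Z=\{|\psi|\le\frac14\}$. Cover $Z$ by the balls $B$ of radius $\rho$ centred at a maximal $\rho$-separated subset of $Z$. Take $\rho$ to be a small constant times $1/m$, so that by Lemma 4 the doubled balls $2B$ lie in $\{|\psi|<\frac12\}$.

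By volume comparison, each doubled ball meets fewer than $N$ others, where $N$ is a constant. Colour the balls with $N$ colours so that doubled balls of the same colour are disjoint. Trivialize $S$ on each $2B$ by radial parallel transport. The connection form is then $O(m^2\rho)=O(m)$. Choose cutoffs $0\le\chi_B\le1$, compactly supported in $2B$ and equal to $1$ on $B$, with $|d\chi_B|\le Cm$.

Starting from $\psi_0=\psi$ and $\epsilon_0=\frac14$, we construct sections $\psi_j$ and constants $\epsilon_j>0$, the latter independent of $r$ and of the solution, such that:

- $|\psi_j|+m^{-1}|\nabla_a\psi_j|\le C$ everywhere;
- $|\psi_j|\ge\epsilon_j$ on $Y\setminus Z$ and on all balls of colour at most $j$.

Let $B$ have colour $j$. After rescaling, $\psi_{j-1}|_B$ is a $C$-Lipschitz map from a unit 3-ball to $\mathbb R^4$. For $\epsilon<1$ its image is covered by $C\epsilon^{-3}$ balls of radius $\epsilon$. So the $\epsilon$-neighbourhood of the image has volume at most $C\epsilon$.

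Choose $\epsilon_j\le\epsilon_{j-1}/2$ so that $C\epsilon_j$ is less than the volume of a 4-ball of radius $\epsilon_{j-1}/2$. Then some $v_B\in\mathbb R^4$ with $|v_B|\le\epsilon_{j-1}/2$ has distance at least $\epsilon_j$ from $\psi_{j-1}(B)$. The section
$$\psi_j=\psi_{j-1}-\sum_{B\text{ of colour }j}\chi_Bv_B$$
has both required properties. Take $\phi=\psi_N/|\psi_N|$. $\square$

### 3.3 The model operator

For any unit spinor $\phi$, the map $T_\phi:\Lambda\to S$ is an isometry. For $s\ge0$ define
$$D^\phi=-T_\phi QT_\phi^{-1},\qquad \mathcal M_{\phi,s}=\begin{pmatrix}Q&sT_\phi^*\\ sT_\phi&D^\phi\end{pmatrix}.$$
Conjugation by $1\oplus T_\phi$ turns $\mathcal M_{\phi,s}$ into
$$M_s=\begin{pmatrix}Q&s\\ s&-Q\end{pmatrix},\qquad\text{which satisfies}\quad M_s^2=\Delta+s^2. \tag{6}$$
This operator is independent of $\phi$, and it is invertible for $s>0$.

Changing the reference operator shifts all spectral flows by a constant. So we fix one unit spinor $\phi_0$ and take $\mathcal L_*=\mathcal M_{\phi_0,1}$.

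**Lemma 6.** *For any 1-form $a$ and unit spinor $\phi$, the difference $D_a-D^\phi$ is a bundle endomorphism of pointwise norm at most $C|\nabla_a\phi|$. Moreover,*
$$\big|4\pi^2\operatorname{sf}(\mathcal L_*,\mathcal M_{\phi,m})-cs(a)\big|\le C+C\int\Big((1+|da|)\,|\nabla_a\phi|+|\nabla_a\phi|^3\Big).$$

*Proof.* Call a metric connection on the real bundle $S$ a *Clifford connection* if it makes Clifford multiplication parallel. It need not be complex linear.

Let $\nabla^\phi$ be the Levi-Civita connection of $\Lambda$, transported to $S$ by $T_\phi$. The Clifford relations give
$$v\cdot T_\phi(f,b)=T_\phi\big(-\langle v,b\rangle,\ fv-*(v\wedge b)\big).$$
This formula shows that $\nabla^\phi$ is a Clifford connection and that its Dirac operator is $D^\phi$. It also shows that the isometry $T_\phi T_{\phi_0}^{-1}$, which carries $\nabla^{\phi_0}$ to $\nabla^\phi$, commutes with Clifford multiplication. By the Leibniz rule, $\beta=\nabla^\phi-\nabla_a$ satisfies $|\beta|\le C|\nabla_a\phi|$. This proves the first claim.

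Clifford connections are $SU(2)$ connections, as follows. Choose a spin structure with spinor bundle $S_0$ and write $S=S_0\otimes L$. Since $\bar S_0\cong S_0$,
$$S\otimes_{\mathbb R}\mathbb C=S_0\otimes U,\qquad U=L\oplus\bar L .$$
On a fibre $S_x\cong\mathbb H$, Clifford multiplication acts by left multiplications, and its commutant consists of the right multiplications. Thus the isometries of $S_x$ commuting with Clifford multiplication form the group $SU(U_x)$, and Clifford connections on $S$ correspond to $SU(2)$ connections on $U$.

In this correspondence $\nabla_0$ is flat and $\nabla_a=\nabla_0+\operatorname{diag}(-ia,ia)$. Also $\nabla^\phi$ is gauge equivalent to $\nabla^{\phi_0}$, so its curvature satisfies $|F_{\nabla^\phi}|\le C$.

Define
$$\mathrm{CS}(\nabla_0+\theta)=-\tfrac12\int\operatorname{tr}\big(\theta\wedge d_{\nabla_0}\theta+\tfrac23\theta^3\big),$$
so that $\mathrm{CS}(\nabla_a)=cs(a)$. The usual transgression formula reads
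$$\mathrm{CS}(\nabla^\phi)-cs(a)=-\tfrac12\int\operatorname{tr}\big(\beta\wedge(F_{\nabla_a}+F_{\nabla^\phi})-\tfrac13\beta^3\big). \tag{7}$$

By (6), $\operatorname{sf}(\mathcal M_{\phi,0},\mathcal M_{\phi,s})$ is independent of $\phi$ and of $s>0$. Additivity therefore gives
$$\operatorname{sf}(\mathcal L_*,\mathcal M_{\phi,m})=\operatorname{sf}(\mathcal M_{\phi_0,0},\mathcal M_{\phi,0})=\operatorname{sf}(D^{\phi_0},D^\phi).$$
The connections $\nabla^{\phi_0}$ and $\nabla^\phi$ are gauge equivalent, so a path between them defines an $SU(2)$ connection on a bundle over $S^1\times Y$. Let $F$ be its curvature. The real spectral flow on $S$ equals the complex spectral flow on $S_0\otimes U$, and this is the index of the twisted Dirac operator on $S^1\times Y$ [APS, §7]. By the Atiyah–Singer theorem and Stokes' theorem,
$$\operatorname{sf}(D^{\phi_0},D^\phi)=-\frac1{8\pi^2}\int_{S^1\times Y}\operatorname{tr}(F\wedge F)=\frac{\mathrm{CS}(\nabla^\phi)-\mathrm{CS}(\nabla^{\phi_0})}{4\pi^2}.$$
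Since $\mathrm{CS}(\nabla^{\phi_0})$ is a constant, (7) gives the second claim. $\square$

### 3.4 Counting zero crossings

**Lemma 7.** *Let $W$ be a smooth symmetric endomorphism of $\Lambda\oplus\Lambda$, and let $m\ge1$. Then*
$$|\operatorname{sf}(M_m,M_m+W)|+\dim\ker(M_m+W)\le Cm^{-1}\|W\|_\infty^2\|W\|_2^2 .$$

*Proof.* Each term on the left is at most $n=\sum_{0<t\le1}\dim\ker(M_m+tW)$. The kernel of $M_m+tW$ is the eigenspace of the compact operator $K=M_m^{-1}W$ for the eigenvalue $-1/t$. So $K$ has at least $n$ eigenvalues of modulus at least $1$.

Weyl's inequality [Si, Ch. 1] bounds the sum of the fourth powers of the moduli of the eigenvalues by the same sum for the singular values. With $G=(\Delta+m^2)^{-1}$, it gives
$$n\le\|K^*K\|_{HS}^2=\|WGW\|_{HS}^2\le\|W\|_\infty^2\|WG\|_{HS}^2 .$$

We have $\|Gv\|_2\le m^{-2}\|v\|_2$ and $\|Gv\|_{H^2}\le C\|v\|_2$. The three-dimensional Sobolev interpolation inequality gives
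$$\|Gv\|_\infty\le C\|Gv\|_{H^2}^{3/4}\|Gv\|_2^{1/4}\le Cm^{-1/2}\|v\|_2 .$$
For an orthonormal basis $(v_j)$ of $L^2$, Bessel's inequality then gives $\sum_j|Gv_j(x)|^2\le C/m$ at every point $x$. Hence
$$\|WG\|_{HS}^2=\sum_j\|WGv_j\|_2^2\le Cm^{-1}\|W\|_2^2. \qquad\square$$

### 3.5 Proof of Proposition 3

Take $\phi$ from Lemma 5. By Lemmas 5 and 6, $\mathcal L_c-\mathcal M_{\phi,m}$ is a symmetric bundle endomorphism of pointwise norm at most $Ch$. Lemma 7, applied after the conjugation (6), and Lemma 4 give
$$|\operatorname{sf}(\mathcal M_{\phi,m},\mathcal L_c)|+\dim\ker\mathcal L_c\le Cm^{-1}\|h\|_\infty^2\|h\|_2^2\le Cm\mathcal E .$$
Lemmas 4, 5 and 6 give
$$\big|4\pi^2\operatorname{sf}(\mathcal L_*,\mathcal M_{\phi,m})-cs\big|\le C+C\int(h+mh^2+h^3)\le Cm\mathcal E .$$
Finally, $|e_\mu|\le C\int(1+mh)\le Cm\mathcal E$. The proposition follows from these three bounds and the additivity of spectral flow. $\square$

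## 4. Proof of Theorem 1

We first prove the two formal properties of the min-max action that we need.

**Lemma 8.** *The function $\hat{\mathfrak a}$ is locally Lipschitz on $[1,\infty)$. For almost every $r$ at which $\hat c(r)$ is irreducible, $\hat{\mathfrak a}'(r)=-\frac12\hat E(r)$.*

*Proof.* In this proof only, constants may also depend on an upper bound for $r$ and $r'$. Suppose $\delta=|r-r'|+\|g\|_{\mathcal P}+\|g'\|_{\mathcal P}$ is small and positive. Choose the interpolation in (F3) with $|\dot r|+\|g_t\|_{\mathcal P}+\|\dot g_t\|_{\mathcal P}\le C\delta$.

For any configuration $(a,\Psi)$, put $X=1+\|da\|_2^2+\|\Psi\|_2^2$. By (2),
$$\|{*da}+\tfrac12q(\Psi)\|_2^2+\|D_a\Psi\|_2^2=\int\Big(|da|^2+|\nabla_a\Psi|^2+\tfrac14|\Psi|^4+\tfrac\kappa4|\Psi|^2\Big)\ge X-C .$$
By (F2), $\nabla F_t$ differs from $(*da+\frac12q(\Psi),D_a\Psi)$ by $O(1+\delta\|\Psi\|_2)$ in $L^2$. For small $\delta$ it follows that $X\le C(1+\|\nabla F_t\|_2^2)$.

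In a suitable gauge, $\|a\|_2\le C(1+\|da\|_2)$. Integrating the gradient bound of (F2) along the segment from $(0,0)$ to $(a,\Psi)$ gives $|\dot g_t(a,\Psi)|\le C\delta X$. Thus
$$|\partial_tF_t|=\big|\dot g_t-\tfrac12\dot rE\big|\le C\delta\,(1+\|\nabla F_t\|_2^2).$$
Along a continuation trajectory we therefore have, for small $\delta$,
$$\frac d{dt}F_t(c(t))=\partial_tF_t-\|\nabla F_t\|_2^2\le C\delta .$$
This derivative is nonpositive for $t\notin[0,1]$. So the continuation map raises the action by at most $C\delta$. By symmetry, $|\hat{\mathfrak a}(r,g)-\hat{\mathfrak a}(r',g')|\le C\delta$. The dual map gives the same bound for cohomology. Letting $g,g'\to0$ proves the first claim.

By the implicit function theorem, the nondegenerate irreducible solutions lie, modulo gauge, on countably many smooth branches $c_j(r)$. These are critical points, so $\frac d{dr}\mathfrak a_r(c_j(r))=-\frac12E(c_j(r))$.

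Let $I_j=\{r:\hat c(r)=c_j(r)\}$. Each $I_j$ has only countably many isolated points. Hence almost every $r$ with $\hat c(r)$ irreducible is both a point of differentiability of $\hat{\mathfrak a}$ and a non-isolated point of some $I_j$. Taking difference quotients along $I_j$ proves the second claim. $\square$

*Proof of Theorem 1.* Put
$$\hat{\mathcal E}(r)=\hat E(r)+C_0,\qquad P(r)=4\pi^2k-2\hat{\mathfrak a}(r)+C_0r .$$
Since $D_a\psi=0$ at $\hat c(r)$, we have
$$P-r\hat{\mathcal E}=4\pi^2k-cs-2e_\mu . \tag{8}$$

Let $\mathcal L_n$ be the extended Hessians of the generators that converge to $\hat c(r)$. By (F2), for large $n$,
$$|\operatorname{sf}(\mathcal L_{\hat c(r)},\mathcal L_n)|\le\dim\ker\mathcal L_{\hat c(r)}.$$
If $\hat c(r)$ is irreducible, so are these generators for large $n$. Thus (F1), Proposition 3 and (8) give
$$P-r\hat{\mathcal E}\ge-Cr^{1/2}\hat{\mathcal E}\quad\text{for all }r\ge1, \tag{9}$$
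$$|P-r\hat{\mathcal E}|\le Cr^{1/2}\hat{\mathcal E}\quad\text{if $\hat c(r)$ is irreducible.} \tag{10}$$

**The value at $r_k$.** If $\hat c(r)$ is irreducible, then (10) and $\hat{\mathcal E}\le rV+C$ give
$$P(r)\le r^2V+Cr^{3/2}. \tag{11}$$
If $\hat c(r)$ is reducible, then $da=d(\frac r2\lambda-\mu)$. So $E=rV+O(1)$, $cs=\frac12r^2V+O(r)$ and $e_\mu=O(r)$. In this case (9) and (8) give
$$P(r)\ge r^2V-Cr^{3/2},\qquad P(r)=4\pi^2k+\tfrac12r^2V+O(r). \tag{12}$$

For fixed $k$, the two statements in (12) are incompatible when $r$ is large. Hence $r_k<\infty$. At $r=2$, the quantities $\mathcal E$, $e_\mu$ and $|cs|\le C\|da\|_2^2$ are bounded by Lemma 4. By (8) and (10), $\hat c(2)$ is then reducible for large $k$. Hence $r_k\ge2$.

So $r_k$ is the supremum of the parameters at which $\hat c$ is reducible, and $\hat c$ is irreducible at all larger parameters. As $P$ is continuous, both (11) and (12) hold at $r_k$. Therefore
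$$P(r_k)=r_k^2V+O(r_k^{3/2}),\qquad 8\pi^2k=r_k^2V+O(r_k^{3/2}). \tag{13}$$
In particular, $r_k$ is comparable to $k^{1/2}$.

**Integration.** Let $k$ be large and $r>r_k$. By (10), $P(r)>0$ and
$$\hat{\mathcal E}(r)=\frac{P(r)}r\big(1+O(r^{-1/2})\big). \tag{14}$$
By Lemma 8, $P$ is locally Lipschitz and $P'=\hat{\mathcal E}$ almost everywhere on $(r_k,\infty)$. So, almost everywhere on this interval,
$$\frac d{dr}\log\frac{P(r)}r=O(r^{-3/2}).$$
Integrating from $r_k$ and using (13), we get $P(r)/r=r_kV\big(1+O(r_k^{-1/2})\big)$. Now (14) and (13) give, for every $r>r_k$,
$$\hat E(r)=r_kV+O(r_k^{1/2})=\sqrt{8\pi^2kV}+O(k^{1/4}). \tag{15}$$
Squaring proves the theorem. $\square$

## 5. Proof of Corollary 2

Taubes's isomorphism takes $\sigma$ to a Floer cohomology class of degree $-k$, up to a fixed shift of grading.

First suppose $\lambda$ is nondegenerate. We use [CHR, Lemma 2.5 and Prop. 2.6]. These state that, for a generic adapted metric and generic small $\mu$, the max-min action $\mathcal F(r)$ of this class satisfies
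$$-2\mathcal F'(r)\longrightarrow2\pi c_\sigma(Y,\lambda)$$
as $r\to\infty$ outside a discrete set.

The conventions of [CHR] differ from ours by a fixed shift of $\mu$ and by additive constants in the functionals. The auxiliary perturbation used there can be taken arbitrarily small. So $\mathcal F$ differs from $\hat{\mathfrak a}$ by an affine function of $r$ that is independent of $\sigma$. Lemma 8 and (15) now give
$$c_\sigma(Y,\lambda)=\sqrt{2kV}+O(k^{1/4}).$$

If $\lambda$ is degenerate, choose nondegenerate forms $f_n\lambda\to\lambda$ in $C^\infty$, with smoothly converging adapted metrics, base connections and spinors $\phi_0$. By definition, $c_\sigma(Y,f_n\lambda)\to c_\sigma(Y,\lambda)$.

The constant in (15) depends only on curvature, Sobolev and elliptic bounds for these data, on the bound for $\mu$, and on the grading offset in (F1). These bounds are uniform in $n$. The offset is locally constant, because $\mathcal L_*$ varies continuously with the data and is always invertible by (6). The estimate therefore passes to the limit. $\square$

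## References

[APS] M. Atiyah, V. Patodi and I. Singer, *Spectral asymmetry and Riemannian geometry III*, Math. Proc. Cambridge Philos. Soc. 79 (1976).

[CHR] D. Cristofaro-Gardiner, M. Hutchings and V. G. B. Ramos, *The asymptotics of ECH capacities*, Invent. Math. 199 (2015); arXiv:1210.2167.

[CS] D. Cristofaro-Gardiner and N. Savale, *Sub-leading asymptotics of ECH capacities*, Selecta Math. 26 (2020); arXiv:1811.00485.

[D] S. Donaldson, *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. 44 (1996).

[Ed] O. Edtmair, *Packing stability and the subleading asymptotics of symplectic Weyl laws*, arXiv:2509.15390.

[H] M. Hutchings, *ECH capacities and the Ruelle invariant*, J. Fixed Point Theory Appl. 24 (2022).

[KM] P. Kronheimer and T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

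[Su] W. Sun, *An estimate on energy of min-max Seiberg–Witten Floer generators*, arXiv:1801.02301.

[T] C. H. Taubes, *The Seiberg–Witten equations and the Weinstein conjecture*, Geom. Topol. 11 (2007); arXiv:math/0611007.
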